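\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\Fal}{\mathrm{Fal}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lap}{\dd{*}\dd}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{opm}[thm]{Remark}

\begin{document}

\title{Arakelov invariants of Belyi curves from a single fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Javanpeykar's bounds for the Faltings height, the discriminant, Faltings' delta invariant and the self-intersection of the dualizing sheaf of a curve over $\Qbar$ in terms of its Belyi degree. All four invariants are controlled by one determinant, formed from the values of the holomorphic differentials on a fibre of the Belyi map. No pointwise estimate for Green functions or theta functions is needed. For a curve of genus $g$ and Belyi degree $d$, the proof shows that each invariant is $O(gd)$, where the original bounds were $O(gd^5)$ or $O(g^2d^5)$.
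\end{abstract}

\maketitle

\section{Introduction and statement of results}

We reprove the main theorem of \cite{Jav}, with sharper bounds, using a trace computation at the finite places and Jensen's inequality at the infinite places.

\subsection{Bounds in the Belyi degree}
Let $X$ be a smooth projective connected curve over $\Qbar$. A \emph{Belyi map} on $X$ is a finite morphism $X\to\p^1_{\Qbar}$ with no branch point outside $\{0,1,\infty\}$. Such maps exist by \cite{Belyi}, and $\deg_B(X)$ denotes the least degree of one. We recall in Section \ref{curves} the Faltings height $h_{\Fal}(X)$, the self-intersection of the dualizing sheaf $e(X)$, the discriminant $\Delta(X)$ and the delta invariant $\delta_{\Fal}(X)$. Our aim is to prove the following result, which is \cite[Theorem 1.1.1]{Jav}.

\begin{thm}[Javanpeykar]\label{main}
If $X$ has genus $g\geq 1$ and $d=\deg_B(X)$, then
\[
\begin{array}{rcccl}
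-g\log(2\pi) &\leq& h_{\Fal}(X) &\leq& 13\cdot 10^6\, g\,d^5,\\
0 &\leq& e(X) &\leq& 3\cdot 10^7\,(g-1)\,d^5,\\
0 &\leq& \Delta(X) &\leq& 5\cdot 10^8\, g^2d^5,\\
-10^8g^2d^5 &\leq& \delta_{\Fal}(X) &\leq& 2\cdot 10^8\, g\,d^5.
\end{array}
\]
\end{thm}

The first three lower bounds do not involve $d$. The first is due to Bost, the second is due to Faltings, and the third holds by definition; we quote them, as \cite{Jav} does. The other five inequalities follow from a stronger statement.

\begin{thm}\label{sharp}
Let $X$ have genus $g\geq 1$, and put $d=\deg_B(X)$ and $\Lambda=4+\log\lcm(1,2,\ldots,d)$. Then
\[
h_{\Fal}(X)\leq g\Lambda,\qquad e(X)+\Delta(X)\leq 16g\Lambda,\qquad |\delta_{\Fal}(X)|\leq 16g\Lambda.
\]
\end{thm}

Since $d\geq 3$ and $\lcm(1,\ldots,d)<3^d$ by \cite{Hanson}, each of the four invariants is at most $40gd$ in absolute value.

\subsection{Outline of proof}
Let $t$ be a Belyi map of degree $d$. A non-zero holomorphic differential has $2g-2<d$ zeros, so it cannot vanish on the whole fibre $t^{-1}(3)$. Hence this fibre contains points $b_1,\ldots,b_g$ with
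\[
\det\Bigl(\frac{\omega_j}{\dd t}(b_k)\Bigr)_{j,k}\neq 0,
\]
where $\omega_1,\ldots,\omega_g$ is an orthonormal basis of differentials at a complex embedding. Let $\Phi$ be the logarithm of the absolute value of this determinant, averaged over the embeddings. We prove that
\begin{equation}\label{three}
\Phi\leq 0,\qquad \delta_{\Fal}(X)\geq 16\Phi-g,\qquad h_{\Fal}(X)\leq \Phi+g\log\bigl(6\lcm(1,\ldots,d)\bigr).
\end{equation}
The first two inequalities come from integrating over a polydisc in $X^g$ (Section \ref{infinite}). The third comes from a bound on the denominators of $\eta/\dd t$ for an integral differential $\eta$ (Section \ref{finite}). Theorem \ref{sharp} then follows from \eqref{three}, the Noether formula and the general lower bounds above.

\subsection{Earlier work}
The proof in \cite{Jav} constructs a non-Weierstrass point of small height and estimates the Wronskian there. It relies on Bruin's explicit version of Merkl's bound for Green functions, on sup-norm bounds for cusp forms, on bounds for theta functions, and on semi-stable models adapted to the cover. None of these is used here.

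Wilms \cite[Corollary 1.2]{Wilms} later proved that $\delta_{\Fal}>-2g\log(2\pi^4)$ for every Riemann surface of genus $g$. This is better than our lower bound for $\delta_{\Fal}$, and it reduces the remaining estimates to the upper bound for $h_{\Fal}$. Its proof is long and we do not use it; see Remark \ref{shortcut}.

We take two ideas from \cite{Jav}: to work above a rational point of $\p^1$, and to control wild ramification by the degree. Lemma \ref{derivation} is a version for derivations of Lenstra's bound on the different \cite[Proposition 4.1.1]{Jav}, and rests like it on the fact that the trace of $1$ is the degree. For related estimates, and for the link between the different and norms of differentials, see \cite{DR} and \cite{CTT}. Bounding a height by an evaluation map is the simplest case of Bost's slope method \cite{Bost}. Combining smeared point masses with the negativity of the Green energy is familiar from the Faltings--Elkies bound \cite[Chapter VI]{Lang}. Jensen's inequality for $\|\vartheta\|^2$ and the pull-back of theta integrals to $X^g$ both occur in \cite[Sections 2 and 3]{Wilms}.

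\section{Arakelov invariants}

This section fixes the normalizations, which are those of \cite{Jav}, and states the results of Arakelov theory that we quote.

\subsection{Riemann surfaces}\label{surfaces}
Let $X$ be a compact connected Riemann surface of genus $g\geq 1$. Choose a basis $\omega_1,\ldots,\omega_g$ of $\rH^0(X,\Omega^1_X)$, orthonormal for $\frac i2\int_X\omega\wedge\overline\eta$. Then $\mu=\frac{i}{2g}\sum_j\omega_j\wedge\overline{\omega_j}$ is a probability measure. We write $\lap$ for the Laplacian with values in $2$-forms, and $\lambda$ for Lebesgue measure in a given holomorphic coordinate.

The Arakelov--Green function $\gr$ is the symmetric function on $X\times X$, singular along the diagonal, with
\[
\lap\gr(\cdot,y)=2\pi(\delta_y-\mu),\qquad \int_X\gr(\cdot,y)\,\mu=0.
\]
For a local coordinate $z$, the function $H(x,y)=\gr(x,y)-\log|z(x)-z(y)|$ is smooth across the diagonal. The Arakelov metric is defined by $\log\|\dd z\|_{\Ar}(x)=-H(x,x)$. By \cite{Arakelov} it is admissible, which means that
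\begin{equation}\label{curvature}
\lap\log\|\dd z\|_{\Ar}=-2\pi(2g-2)\mu.
\end{equation}

Let $\|\vartheta\|$ be the normalized theta function on $\Pic_{g-1}(X)$. The integral of $\|\vartheta\|^2$ for the Haar probability measure is $2^{-g/2}$. Faltings' invariant is the constant $\delta_{\Fal}(X)$ such that, for general points $P_1,\ldots,P_g,Q$,
\begin{equation}\label{delta}
\begin{split}
\log\|\vartheta\|(P_1+\cdots+P_g-Q)={}&-\tfrac18\delta_{\Fal}(X)+\log\|\det(\omega_j(P_k))\|_{\Ar}\\
&-\sum_{j<k}\gr(P_j,P_k)+\sum_k\gr(P_k,Q).
\end{split}
\end{equation}
See \cite[pp.~401--402]{Faltings}, or the summary in \cite[Section 2]{Wilms}.

\subsection{Curves over number fields}\label{curves}
Let $X$ be a smooth projective connected curve over $\Qbar$ of genus $g\geq1$. Choose a number field $K$ over which $X$ has a semi-stable minimal regular model $\mcX\to\Spec O_K$. The module $\det\rH^0(\mcX,\omega_{\mcX/O_K})$ is metrized at each $\sigma\colon K\to\C$ by giving $\omega_1\wedge\cdots\wedge\omega_g$ norm one. Let $\delta_{\mathfrak p}$ be the number of nodes of the geometric fibre at $\mathfrak p$. Using Arakelov's degree and intersection pairing, one sets
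\begin{align*}
h_{\Fal}(X)&=\frac{\widehat{\deg}\det\rH^0(\mcX,\omega_{\mcX/O_K})}{[K:\Q]},&
e(X)&=\frac{(\omega_{\mcX/O_K},\omega_{\mcX/O_K})}{[K:\Q]},\\
\Delta(X)&=\frac{\sum_{\mathfrak p}\delta_{\mathfrak p}\log\#(O_K/\mathfrak p)}{[K:\Q]},&
\delta_{\Fal}(X)&=\frac{\sum_\sigma\delta_{\Fal}(X_\sigma)}{[K:\Q]}.
\end{align*}
These numbers do not change when $K$ is enlarged. They satisfy the Noether formula \cite[Theorem 6]{Faltings}, \cite[Th\'eor\`eme 2.2]{MB}
\begin{equation}\label{noether}
12h_{\Fal}(X)=e(X)+\Delta(X)+\delta_{\Fal}(X)-4g\log(2\pi),
\end{equation}
and the inequalities
\begin{equation}\label{lower}
h_{\Fal}(X)\geq-g\log(2\pi),\qquad e(X)\geq0,\qquad\Delta(X)\geq0.
\end{equation}
For the first, due to Bost, see \cite[Corollaire 8.4]{GR}, where the height used is $h_{\Fal}+\frac g2\log\pi$. For the second see \cite[Theorem 5]{Faltings}. If $g=1$, then $e(X)=0$, because the metrized dualizing sheaf is pulled back from $\Spec O_K$.

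By enlarging $K$ we may assume that the fibres of $\mcX$ have \emph{strict} normal crossings. Indeed, first make all nodes split, and then adjoin the square root of an element of valuation one at each bad prime. The second step replaces each node by a smooth rational curve \cite[Section 10.3]{Liu}, after which no component meets itself.

\section{Estimates at the infinite places}\label{infinite}

In this section $X$ is an arbitrary Riemann surface as in Section \ref{surfaces}. A \emph{coordinate disc} $(D,z)$ is a compact set $D\subset X$ with a holomorphic coordinate $z$, defined near $D$, which maps $D$ onto the closed unit disc. Its \emph{centre} is the point $z=0$, and its \emph{uniform measure} is the probability measure $\lambda/\pi$ on $D$.

\subsection{The energy of a disc}
For real measures $\alpha,\beta$ on $X$ with bounded densities, put $\langle\alpha,\beta\rangle=\iint\gr\,\dd\alpha\,\dd\beta$. We have
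\begin{equation}\label{negative}
\langle\alpha,\alpha\rangle\leq0.
\end{equation}
To see this we may assume that $\alpha$ is smooth, since $\gr$ is square-integrable. The function $v=\int\gr(\cdot,y)\,\dd\alpha(y)$ satisfies $\lap v=2\pi(\alpha-\alpha(X)\mu)$ and $\int v\mu=0$. Thus $2\pi\langle\alpha,\alpha\rangle=\int v\,\lap v=-\int\dd v\wedge{*}\dd v\leq0$.

\begin{lem}\label{disc}
Let $(D,z)$ be a coordinate disc with uniform measure $\nu$. Then
\[
\langle\nu,\nu\rangle+\int\log\|\dd z\|_{\Ar}\,\dd\nu\;\geq\;-\frac14-\frac g2\,\mu(D).
\]
\end{lem}

\begin{proof}
Let $b$ be the centre, and let $I_j$ be the primitive of $\omega_j$ on $D$ that vanishes at $b$. The function $u=\frac{\pi}{2g}\sum_j|I_j|^2$ satisfies $\lap u=2\pi\mu$ and $u(b)=0$. Hence $H(x,y)+u(x)+u(y)$ is harmonic in each variable, and $\log\|\dd z\|_{\Ar}+(2g-2)u$ is harmonic by \eqref{curvature}. With $c=\int u\,\dd\nu$, the mean value property gives
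\[
\iint H\,\dd\nu\,\dd\nu=H(b,b)-2c,\qquad \int\log\|\dd z\|_{\Ar}\,\dd\nu=-H(b,b)-(2g-2)c.
\]
Also $\iint\log|z(x)-z(y)|\,\dd\nu\,\dd\nu=\int\frac12(|z|^2-1)\,\dd\nu=-\frac14$. Adding the three identities, we find that the left-hand side in the lemma equals $-\frac14-2gc$.

The monomials $z^n$ are orthogonal on $D$, with squared norm $\pi/(n+1)$. Since $I_j$ has no constant term, comparing power series yields
\[
2gc=\sum_j\int_D|I_j|^2\,\dd\lambda\leq\frac12\sum_j\int_D\Bigl|\frac{\dd I_j}{\dd z}\Bigr|^2\dd\lambda=\frac g2\,\mu(D).\qedhere
\]
\end{proof}

\subsection{A determinant and the delta invariant}
Let $(D_k,z_k)$, for $1\leq k\leq g$, be pairwise disjoint coordinate discs, with centres $b_k$ and uniform measures $\nu_k$. On $D_1\times\cdots\times D_g$ consider the holomorphic function
\[
F(P)=\det\Bigl(\frac{\omega_j}{\dd z_k}(P_k)\Bigr)_{j,k},\qquad P=(P_1,\ldots,P_g).
\]

\begin{prop}\label{analytic}
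Suppose that $F$ does not vanish at $b=(b_1,\ldots,b_g)$. Then
\[
\log|F(b)|\leq0\qquad\text{and}\qquad\delta_{\Fal}(X)\geq16\log|F(b)|-g.
\]
\end{prop}

\begin{proof}
Put $\nu=\nu_1\otimes\cdots\otimes\nu_g$ and $\ell=\int\log|F|\,\dd\nu$. As $\log|F|$ is subharmonic in each variable, $\log|F(b)|\leq\ell$. So it suffices to prove both inequalities with $\ell$ in place of $\log|F(b)|$.

For $Q\in X$, let $a_Q(P)\in\Pic_{g-1}(X)$ be the class of $P_1+\cdots+P_g-Q$. Integration of the $\omega_j$ gives local coordinates on $\Pic_{g-1}(X)$. In them, the Haar probability measure is Lebesgue measure, by Riemann's bilinear relations, and the complex Jacobian determinant of $a_Q$ is $F$. If $F(P)\neq0$, then $h^0(P_1+\cdots+P_g)=1$ by Riemann--Roch. Since the discs are disjoint, it follows that $a_Q$ is injective on $\{F\neq0\}$. Changing variables, we get
\[
\int|F|^2\,\dd\nu\leq\pi^{-g},\qquad\int\|\vartheta\|^2(a_Q(P))\,|F(P)|^2\,\dd\nu(P)\leq(\sqrt2\,\pi)^{-g}.
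\]
Jensen's inequality turns the first bound into $2\ell\leq-g\log\pi\leq0$. Applying it to the second bound and then averaging over $Q$, we obtain
\begin{equation}\label{jensen}
2\ell+2T\leq-g\log(\sqrt2\,\pi),\qquad\text{where }T=\iint\log\|\vartheta\|(a_Q(P))\,\dd\nu(P)\,\mu(Q).
\end{equation}

We compute $T$ by integrating \eqref{delta}. Every term there is integrable, and the terms $\gr(P_k,Q)$ integrate to zero against $\mu(Q)$. Therefore
\[
T=-\tfrac18\delta_{\Fal}(X)+\ell+\sum_k\int\log\|\dd z_k\|_{\Ar}\,\dd\nu_k-\sum_{j<k}\langle\nu_j,\nu_k\rangle.
\]
By \eqref{negative}, applied first to $\sum_k\nu_k$ and then to each $\nu_k$,
\[
-\sum_{j<k}\langle\nu_j,\nu_k\rangle\geq\frac12\sum_k\langle\nu_k,\nu_k\rangle\geq\sum_k\langle\nu_k,\nu_k\rangle.
\]
Lemma \ref{disc} and $\sum_k\mu(D_k)\leq1$ now give $T\geq-\frac18\delta_{\Fal}(X)+\ell-\frac34g$. Substituting this in \eqref{jensen}, we conclude that
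\[
\delta_{\Fal}(X)\geq16\ell-6g+4g\log(\sqrt2\,\pi)\geq16\ell-g.\qedhere
\]
\end{proof}

\section{Denominators of differentials}\label{finite}

\subsection{Derivations on a finite extension}
Let $k$ be a field of characteristic zero, complete for a discrete non-archimedean absolute value. Let $\partial$ be a derivation of $k$ with $|\partial a|\leq|a|$ for all $a\in k$. Both the absolute value and $\partial$ extend uniquely to every finite extension of $k$.

\begin{lem}\label{derivation}
If $E/k$ has degree $n$, then $|n\,\partial x|\leq|x|$ for all $x\in E$.
\end{lem}

\begin{proof}
Choose a $k$-basis $e_1,\ldots,e_n$ of $E$ such that $|\sum a_ie_i|=\max|a_ie_i|$ for all $a_i\in k$. One may take the products $u_r\varpi^s$, where the $u_r$ lift a basis of the residue extension, $\varpi$ is a uniformizer of $E$, and $s\geq0$ is less than the ramification index \cite[Chapter II, \S2]{Serre}. Define matrices $[x]$ and $A$ over $k$ by
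\[
xe_j=\sum_i[x]_{ij}e_i,\qquad\partial e_j=\sum_iA_{ij}e_i.
\]
The choice of basis gives $|[x]_{ij}|\leq|x|\,|e_j|/|e_i|$. Differentiating the first equation gives
\[
[\partial x]=\partial[x]+A[x]-[x]A,
\]
where $\partial[x]$ is the entrywise derivative. We may assume that $\partial x\neq0$. Put $y=1/\partial x$, multiply by $[y]$ and take traces. Since $[x]$ and $[y]$ commute, the two terms containing $A$ cancel, and
\[
n=\sum_{i,j}[y]_{ji}\,\partial([x]_{ij}).
\]
Each summand has absolute value at most $|x||y|$, so $|n|\leq|x|/|\partial x|$.
\end{proof}

\subsection{Integral differentials on a Belyi curve}
Let $X$, $K$ and $\mcX$ be as in Section \ref{curves}, the fibres of $\mcX$ having strict normal crossings. Let $t$ be a Belyi map of degree $d$ defined over $K$, viewed as an element of the function field $L$ of $\mcX$. Put $N=\lcm(1,\ldots,d)$.

\begin{prop}\label{integral}
For every $\eta\in\rH^0(\mcX,\omega_{\mcX/O_K})$, the function $\varphi=N\,t(t-1)\,\eta/\dd t$ is integral over $O_K[t]$.
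\end{prop}

\begin{proof}
Let $\chi$ be the characteristic polynomial of $\varphi$ for the extension $L/K(t)$. As $t$ is a Belyi map, the differential $\dd t/(t(t-1))$ has no zero on the affine curve $\{t\neq\infty\}$. So $\varphi$ is regular on that curve, and $\chi$ has coefficients in $K[t]$. It remains to show that these coefficients have Gauss norm at most $1$ at every maximal ideal $\mathfrak p$ of $O_K$.

Let $k$ be the completion of $K(t)$ for the Gauss norm at $\mathfrak p$. The roots of $\chi$ in $\overline k$ are the images of $\varphi$ under the $K(t)$-embeddings $L\to\overline k$. We fix such an embedding and show that $|\varphi|\leq1$.

The inequality $|\dd a/\dd t|\leq|a|$ is clear on $K[t]$, and holds on $K(t)$ by the quotient rule. Hence $\dd/\dd t$ extends by continuity to a derivation of $k$ with the same property. The degree $[kL:k]$ is at most $d$, so it divides $N$. By Lemma \ref{derivation},
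\begin{equation}\label{dlog}
|N\,\dd x/\dd t|\leq|x|\qquad\text{for all }x\in L.
\end{equation}

Since $\mcX$ is proper, the valuation ring $\{x\in L:|x|\leq1\}$ dominates $\mcO_{\mcX,\xi}$ for some point $\xi$ of the fibre over $\mathfrak p$. If $\mcX$ is smooth over $O_K$ at $\xi$, the stalk of $\omega_{\mcX/O_K}$ at $\xi$ is generated by some $\dd x$ with $x\in\mcO_{\mcX,\xi}$. Otherwise $\xi$ is a node. Then $\mcO_{\mcX,\xi}$ has regular parameters $x,y$ whose product is a uniformizer at $\mathfrak p$, and the stalk is generated by $\dd x/x$. In both cases \eqref{dlog} gives $|N\eta/\dd t|\leq1$. As $|t(t-1)|=1$, we get $|\varphi|\leq1$.
\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{sharp}}
Let $t$ be a Belyi map on $X$ of degree $d=\deg_B(X)$. By Riemann--Hurwitz,
\begin{equation}\label{RH}
2g-2=d-\#t^{-1}\{0,1,\infty\}\leq d-3.
\end{equation}
Take $K$ as in Proposition \ref{integral}, and large enough that the $d$ points of $t^{-1}(3)$ are $K$-rational. The function $t-3$ is a local coordinate at each of them. By \eqref{RH}, no non-zero holomorphic differential vanishes at all of them. So we can choose $b_1,\ldots,b_g\in t^{-1}(3)$ such that the linear forms $\eta\mapsto(\eta/\dd t)(b_k)$ are a basis of the dual of $\rH^0(X,\Omega^1_X)$.

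Let $\sigma\colon K\to\C$ be an embedding. The disc $|t-3|<2$ contains no branch point. Hence the subset $\{|t-3|\leq1\}$ of $X_\sigma$ is a disjoint union of $d$ coordinate discs, each with coordinate $t-3$. We apply Proposition \ref{analytic} to those centred at $b_1,\ldots,b_g$. Write $F_\sigma\neq0$ for the value of the determinant at the centres, and put
\[
\Phi=\frac1{[K:\Q]}\sum_\sigma\log|F_\sigma|.
\]
Averaging over $\sigma$ gives $\Phi\leq0$ and $\delta_{\Fal}(X)\geq16\Phi-g$.

Next, $t(t-1)$ takes the value $6$ at each $b_k$. By Proposition \ref{integral}, the map $\eta\mapsto\bigl(6N(\eta/\dd t)(b_k)\bigr)_k$ therefore sends $\rH^0(\mcX,\omega_{\mcX/O_K})$ into $O_K^g$. Its determinant is an injection of $\mathcal L=\det\rH^0(\mcX,\omega_{\mcX/O_K})$ into $O_K$, of norm $(6N)^g|F_\sigma|$ at $\sigma$. If $s\in\mathcal L$ is non-zero and has image $a$, then $\#(\mathcal L/O_Ks)\leq\#(O_K/aO_K)=\prod_\sigma|\sigma(a)|$. Thus
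\[
\widehat{\deg}\,\mathcal L=\log\#(\mathcal L/O_Ks)-\sum_\sigma\log\|s\|_\sigma\leq\sum_\sigma\log\bigl((6N)^g|F_\sigma|\bigr).
\]
In other words $h_{\Fal}(X)\leq\Phi+g\log(6N)$, and \eqref{three} is proved.

Since $\log(6N)\leq\Lambda-2$, the inequalities \eqref{three} imply
\begin{equation}\label{two}
h_{\Fal}(X)\leq g(\Lambda-2),\qquad\delta_{\Fal}(X)\geq16h_{\Fal}(X)-16g\Lambda+31g.
\end{equation}
The first of these is the required bound for the height. Now $\log(2\pi)<1.9$, so \eqref{noether}, \eqref{lower} and \eqref{two} give
\begin{align*}
\delta_{\Fal}(X)&\geq-16g\log(2\pi)-16g\Lambda+31g\geq-16g\Lambda,\\
\delta_{\Fal}(X)&\leq12h_{\Fal}(X)+4g\log(2\pi)\leq12g\Lambda,\\
e(X)+\Delta(X)&\leq16g\Lambda-31g-4h_{\Fal}(X)+4g\log(2\pi)\leq16g\Lambda.
\end{align*}
This proves the theorem. \qed

\subsection{Proof of Theorem \ref{main}}
The first three lower bounds are \eqref{lower}. By \eqref{RH} we have $d\geq3$, so $\Lambda\leq4+\log d!\leq4+d^2\leq d^5$. Theorem \ref{sharp} then shows that $h_{\Fal}(X)\leq gd^5$, and that $e(X)$, $\Delta(X)$ and $|\delta_{\Fal}(X)|$ are at most $16gd^5$. This gives all the remaining inequalities except the upper bound for $e(X)$. That bound holds for $g\geq2$ because $16g\leq32(g-1)$, and for $g=1$ because then $e(X)=0$. \qed

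\begin{opm}\label{shortcut}
The bound for $h_{\Fal}(X)$ uses only Section \ref{finite} and the inequality $\Phi\leq0$, and so involves neither Green functions nor theta functions. A reader who admits Wilms' lower bound for $\delta_{\Fal}$ may skip the rest of Section \ref{infinite}, and deduce Theorem \ref{sharp} from $h_{\Fal}(X)\leq g(\Lambda-2)$, \eqref{noether} and \eqref{lower}.
\end{opm}

\end{document}
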